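\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\runin}[1]{\medskip\noindent{\bf #1:}}

\title{A random walk proof of the limit theorems for change-point models under diminishing mis-specification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a step function is fitted by least squares to a smooth curve that steepens with the sample size, the estimated change-point has three possible types of limit behavior. This trichotomy is due to Song, Banerjee and Kosorok. We give a short proof of it that uses only classical facts about sums of independent random variables. After the data are sorted, the estimate is the minimizer of a random walk with a small linear tilt. Comparing the walk at its minimizer with its value halfway there gives the rate of convergence in all regimes at once. The limit laws then follow from Donsker's theorem or from minimization over a finite set. The proof also corrects the original statement. In particular, the estimated levels are asymptotically normal and independent of the change-point as soon as the steepness grows faster than $n^{1/4}$.
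\end{abstract}

\noindent{\it MSC:} Primary 62G20, 62G05; secondary 62E20.\\
{\it Keywords:} Change-point, model mis-specification, random walk.

\section{Introduction}
A step function with one jump, or \emph{stump}, is the simplest description of an abrupt change in a regression relationship. The behavior of its least squares fit depends sharply on whether that description is true. If the data follow
\[
Y=\beta_l1(X\le\theta)+\beta_u1(X>\theta)+\epsilon,
\]
the estimate of $\theta$ converges at rate $n$, and its limit law is that of the minimizer of a compound Poisson process \citep[Section 14.5.1]{K08}. If the regression function is a fixed smooth curve, the rate is $n^{1/3}$ and the limit is a multiple of Chernoff's distribution \citep{BY02,BM07}.

\citet{SBK}, henceforth SBK, connected these situations through the regression functions $f(\alpha_n(x-\theta^0))$, where $f$ is bounded and increasing and $\alpha_n\to\infty$. Their main result, Theorems 3.2--3.5 of that paper, is a trichotomy.\footnote{Theorem numbers and formulas attributed to SBK refer to the text arXiv:1409.0727. We have not compared it with the journal version.} For $\alpha_n=o(n)$ there is a Chernoff limit at rate $n^{1/3}\alpha_n^{2/3}$. For $n=o(\alpha_n)$ the estimate behaves as under a true stump. For $\alpha_n=n$ the rate is $n$ and the limit involves all of $f$. Their proof treats the fit as a three-parameter M-estimator. It needs a distance that changes form at scale $1/\alpha_n$, a curvature bound and entropy bounds in that distance, and a general rate theorem. The limit laws further need tightness in a Skorohod space and a continuous mapping theorem for minimizers of jump processes, of the kind in \citet{LBM09} and \citet{SS11}. We know of no other proof.

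The proof given here uses none of these tools. Indexed by rank, the fitted change-point minimizes a random walk whose steps have increasing means. The estimated levels enter only through a linear tilt. Because the means increase, one comparison between two points of the walk locates the minimizer, whatever $\alpha_n$ is. Ranks also remove the difficulty with jump processes: in the two regimes with rate $n$, one minimizes over a bounded set of integers.

Parts of the trichotomy are false as printed in SBK, so we say exactly what is proved. The rates (their Theorem 3.2) and the boundary limit (Theorem 3.4) are obtained in full, under weaker assumptions. The slow limit (Theorem 3.3) is obtained for every $\alpha_n=o(n)$, with a corrected drift constant and a corrected normalization of the levels. The fast limit (Theorem 3.5) is obtained without a stray constant factor, provided the limiting walk has a unique minimizer, as it does for continuous errors. Section 5 shows that each of these changes is necessary.

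The ingredients have a long history. Two-sided random walks describe change-point estimates in \citet{H70} and, for random designs, in \citet{MBR21}. \citet{B94} obtained rates for such estimates from the inequality of \citet{HR55}. The minimizer of a tilted cumulative sum is the inverse process of \citet{G85}, and bounding a monotone signal by block averages of noise is a standard device in isotonic regression; see \citet{C11} and the survey of \citet{DL18}. Our contribution is to combine these ideas and to show that the feedback from the estimated levels can be absorbed. Related problems are studied by \citet{Y19}, for threshold regression under mis-specification, and by \citet{AD20,AD26}, who find slow and fast regimes in a correctly specified Poisson model with a steep transition.

Section 2 sets up the model. Section 3 treats consistency, rates and limit distributions, in that order. Section 4 deduces the connections among the limits, and Section 5 compares our statements with those of SBK. Proofs not given in the text are in the appendix.

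\section{The Mis-specified Change-point Model}
\subsection{The set-up}
At stage $n$ we observe $n$ independent copies $(X_i,Y_i)$ of $(X,Y)$, where
\[
Y=f_n(X)+\epsilon,\qquad f_n(x)=f(\alpha_n(x-\theta^0)),\qquad 0<\theta^0<1,\qquad\alpha_n\to\infty .
\]
The covariate has a continuous distribution function $F$ on $[0,1]$. The error is independent of $X$, with mean $0$ and variance $\sigma^2<\infty$. The function $f$ is continuous and nondecreasing, with finite limits $f(-\infty)=\beta_l^0<\beta_u^0=f(\infty)$.

For $\psi=(\theta,\beta_l,\beta_u)\in[0,1]\times\R^2$ let $g_\psi(x)=\beta_l1(x\le\theta)+\beta_u1(x>\theta)$. Away from $\theta^0$, $f_n$ converges pointwise to $f_0=g_{\psi^0}$, where $\psi^0=(\theta^0,\beta_l^0,\beta_u^0)$. The target $\psi^n=(\theta^n,\beta_l^n,\beta_u^n)$ is a minimizer of $E(Y-g_\psi(X))^2$. The estimate $\hat\psi^n=(\hat\theta^n,\hat\beta_l^n,\hat\beta_u^n)$ is the minimizer of $\sum_i(Y_i-g_\psi(X_i))^2$ with smallest first coordinate. We write
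\[
m^n=\tfrac12(\beta_l^n+\beta_u^n),\qquad \Delta^n=\beta_u^n-\beta_l^n,\qquad \xi^n=\alpha_n(\theta^n-\theta^0),
\]
and define $m^0,\Delta^0$ from $\psi^0$ and $\hat m^n$ from $\hat\psi^n$ in the same way. The midpoint matters because of the identity
\begin{equation}\label{mid}
(y-\beta_l)^2-(y-\beta_u)^2=2(\beta_u-\beta_l)\{y-\tfrac12(\beta_l+\beta_u)\}.
\end{equation}

\subsection{Assumptions}
The following are in force throughout.
\begin{itemize}
\item[A.] $f$ is continuously differentiable near a point $\xi^0$ with $f(\xi^0)=m^0$, and $f'(\xi^0)>0$.
\item[B.] Near $\theta^0$, $X$ has a positive continuous density $p_X$.
\end{itemize}
Put $p=p_X(\theta^0)$, $\pi_l=F(\theta^0)$ and $\pi_u=1-\pi_l$. SBK assume in addition that $p_X$ is continuously differentiable, and impose three conditions C1--C3 on $f$. Of these, C2 makes $f$ strictly increasing and C3 says that $f$ approaches its limits integrably. We do not impose these conditions, although C2 is one way to exclude ties in Section 3.3.

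\subsection{The population parameter}
\begin{theorem}\label{pop}
We have $\psi^n\to\psi^0$ and $\xi^n\to\xi^0$. For large $n$,
\begin{equation}\label{normal}
\beta_l^n=E(Y\mid X\le\theta^n),\qquad\beta_u^n=E(Y\mid X>\theta^n),\qquad f(\xi^n)=m^n .
\end{equation}
\end{theorem}

\section{Asymptotics of the Least Squares Fit}
We use the laws of large numbers, the central limit theorem, Kolmogorov's maximal inequality, and the theorems of Donsker and Prokhorov \citep{B99}. Two further standard facts are stated where they are needed.

\subsection{Consistency}
\begin{theorem}\label{cons}
$\hat\psi^n\to\psi^0$ in probability.
\end{theorem}
A single projection argument, given in the appendix, proves Theorems \ref{pop} and \ref{cons}.

\subsection{Rate of convergence}
Let $N$ be the number of $X_i\le\theta^n$. Sort the data and label them $(x_j,y_j)$, with
\[
x_{1-N}<\dots<x_0\le\theta^n<x_1<\dots<x_{n-N}.
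\]
The relabeled errors $\epsilon_j=y_j-f_n(x_j)$ are still i.i.d.\ and independent of the design. We may therefore take them from one sequence $(\epsilon_j)_{j\in\Z}$ for all $n$. Put
\[
t_j=n(x_j-\theta^n),\qquad d_j=f_n(x_j)-m^n=f(\xi^n+\alpha_nt_j/n)-f(\xi^n).
\]
The $d_j$ are nondecreasing in $j$, and $d_0\le0\le d_1$. For $k\le0$, read $\sum_{j=1}^k$ as $-\sum_{k<j\le0}$. The walk of interest is
\[
S_n(k)=\sum_{j=1}^k(y_j-m^n)=\sum_{j=1}^k(\epsilon_j+d_j),\qquad -N\le k\le n-N .
\]
Its noise is controlled by $R_L=\sup_{|k|\ge L}|k^{-1}\sum_{j=1}^k\epsilon_j|$. Kolmogorov's inequality on the blocks $2^iL\le|k|<2^{i+1}L$ gives, for integers $L\ge1$ and $x>0$, the H\'ajek--R\'enyi bound
\begin{equation}\label{HR}
P(R_L>x)\le2\sum_{i\ge0}\frac{2^{i+1}L\sigma^2}{(2^iLx)^2}=\frac{8\sigma^2}{Lx^2}.
\end{equation}

To describe the design, let $\dots<T_{-1}<T_0<0<T_1<\cdots$ be the points of a Poisson process of rate $p$ on $\R$. Note that $T_j/j\to1/p$ almost surely as $|j|\to\infty$.

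\begin{lemma}\label{design}
The designs can be constructed jointly with $(T_j)$, all independently of $(\epsilon_j)$, so that
\begin{itemize}
\item[(a)] $\max_{|j|\le L_n}|t_j/T_j-1|=o_P(1)$ whenever $L_n=o(n)$;
\item[(b)] $\min(1,\alpha_n|j|/n)\le O_P(1)\,|d_j|$, uniformly in $1-N\le j\le n-N$.
\end{itemize}
\end{lemma}

We work with this construction from now on. Let $\hat k=\#\{i:X_i\le\hat\theta^n\}-N$, so that $\hat\theta^n=x_{\hat k}$ unless $\hat k=-N$. Let $\delta_n=\hat m^n-m^n$, which is $o_P(1)$ by consistency, and set
\[
V_l=\sum_{i=1}^n(Y_i-\beta_l^n)1(X_i\le\theta^n),\qquad V_u=\sum_{i=1}^n(Y_i-\beta_u^n)1(X_i>\theta^n).
\]

\begin{lemma}\label{tilt}
With probability tending to one, $\hat k$ minimizes $k\mapsto S_n(k)-k\delta_n$, and
\begin{equation}\label{levels}
\hat\beta_l^n-\beta_l^n=\frac{V_l+\hat k\Delta^n/2+S_n(\hat k)}{N+\hat k},\qquad
\hat\beta_u^n-\beta_u^n=\frac{V_u+\hat k\Delta^n/2-S_n(\hat k)}{n-N-\hat k}.
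\end{equation}
The denominators are $n(\pi_l+o_P(1))$ and $n(\pi_u+o_P(1))$, and
\begin{equation}\label{feedback}
2|\delta_n|\le|\hat\beta_l^n-\beta_l^n|+|\hat\beta_u^n-\beta_u^n|\le O_P(1)\,(n^{-1/2}+|\hat k|/n).
\end{equation}
\end{lemma}
\begin{proof}
Hold the levels at their fitted values. By \eqref{mid}, the residual sum of squares for the split after index $k$ is a constant plus $2(\hat\beta_u^n-\hat\beta_l^n)\{S_n(k)-k\delta_n\}$. The factor in front converges in probability to $2\Delta^0>0$, which gives the first claim. Equations \eqref{levels} say that each fitted level is the mean of the responses in its cell. The denominators are the cell sizes, so their behavior follows from Theorem \ref{cons}. By \eqref{normal}, $V_l$ and $V_u$ are sums of centered i.i.d.\ terms with bounded variances, and hence are $O_P(\sqrt n)$. Finally $|S_n(k)|\le|k|(R_1+\Delta^0)$ for every $k$, and \eqref{feedback} follows.
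\end{proof}

For comparison, let $\tilde k$ be the smallest minimizer of $S_n$ itself, and put $\tilde\theta^n=x_{\tilde k}$, with $x_{-N}=0$. This is the estimate one would use if $\beta_l^n$ and $\beta_u^n$ were known.

\begin{theorem}\label{rate}
Let $k_n=\max\{1,(n/\alpha_n)^{2/3}\}$. Then $\hat k$ and $\tilde k$ are $O_P(k_n)$, and
\[
\hat\theta^n-\theta^n=O_P(k_n/n),\qquad \hat\beta_s^n-\beta_s^n=O_P(n^{-1/2}+k_n/n),\quad s\in\{l,u\}.
\]
\end{theorem}
\begin{proof}
To bound $\hat k$, it suffices to show that $A_n=\{|\hat k|\ge2L\}$ has vanishing probability for every integer sequence $L=L_n$ with $L/k_n\to\infty$. We argue on $A_n$, discarding events of vanishing probability.

Let $i$ be $\hat k/2$ rounded toward zero, so that $|i|\ge L$ and $|\hat k|/3\le|i|\le|\hat k|/2$. The tilted walk is no larger at $\hat k$ than at $i$. On the way from $i$ to $\hat k$, the drift adds at least $|\hat k-i|\,|d_i|$, by monotonicity. The tilt subtracts at most $|\hat k-i|\,|\delta_n|$, and the noise at most $(|\hat k|+|i|)R_L\le3|\hat k-i|R_L$. Hence
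\[
|d_i|\le|\delta_n|+3R_L .
\]
By Lemma \ref{design}(b) and \eqref{HR},
\[
\min(1,\alpha_n|\hat k|/n)\le O_P(1)\,(|\delta_n|+L^{-1/2}).
\]
The right side is $o_P(1)$, so the minimum equals its second entry. Insert \eqref{feedback}, noting that $L\le n$ on $A_n$, to get
\[
\{\alpha_n-O_P(1)\}\,|\hat k|/n\le O_P(1)\,L^{-1/2}.
\]
Since $\alpha_n\to\infty$ and $|\hat k|\ge2L$, this gives $\alpha_nL^{3/2}/n\le O_P(1)$ on $A_n$. The left side is deterministic and at least $(L/k_n)^{3/2}\to\infty$. Therefore $P(A_n)\to0$.

The same argument with $\delta_n$ replaced by $0$ bounds $\tilde k$. As $k_n=o(n)$, Lemma \ref{design}(a) gives $t_{\hat k}=O_P(k_n)$, which is the bound for $\hat\theta^n$. The bound for the levels follows from \eqref{feedback}.
\end{proof}

\runin{Remark} This contains all three cases of SBK's Theorem 3.2. For $\alpha_n=o(n)$ it improves their bound on the levels to
\begin{equation}\label{degenerate}
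n^{1/3}\alpha_n^{1/6}(\hat\beta_s^n-\beta_s^n)=O_P\{(\alpha_n/n)^{1/6}+\alpha_n^{-1/2}\}=o_P(1).
\end{equation}

\subsection{Asymptotic distributions}
The regimes are indexed by $c=\lim\alpha_n/n\in[0,\infty]$. For $c=0$, let $W$ be a standard two-sided Brownian motion and let $H_0$ be the minimizer of
\[
G(h)=aW(h)+b_0h^2,\qquad a^2=\sigma^2p,\quad b_0=\tfrac12pf'(\xi^0).
\]
It exists because $G(h)\to\infty$ as $|h|\to\infty$, and it is almost surely unique \citep[Lemma 2.6]{KP90}. It has the law of $(a/b_0)^{2/3}$ times a Chernoff variable.

For $0<c\le\infty$, define the walk
\[
S^c(k)=\sum_{j=1}^k\{\epsilon_j+f(\xi^0+cT_j)-m^0\},\qquad k\in\Z ,
\]
where for $c=\infty$ the term $f(\xi^0+cT_j)$ is $\beta_u^0$ if $j\ge1$ and $\beta_l^0$ if $j\le0$. By the strong law, $S^c(k)/|k|\to\Delta^0/2$. So $S^c$ has a smallest minimizer $k^c$, and we put $H_c=T_{k^c}$. Equivalently, $H_c$ is the smallest minimizer of the step process $\Lambda_c$ that equals $S^c(k)$ on $[T_k,T_{k+1})$. The processes $\Lambda_1$ and $\Lambda_\infty$ are those of SBK's Theorems 3.4 and 3.5. For $c>0$ we use the condition
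\begin{itemize}
\item[U.] The minimizer of $S^c$ is almost surely unique.
\end{itemize}
Condition U holds if $\epsilon$ has no atoms. It also holds for every error law if $c<\infty$ and $f$ is strictly increasing, as in SBK. In both cases $S^c(k')-S^c(k)$ has no atoms for $k<k'$. To see this, condition on all variables except $\epsilon_{k'}$ in the first case, and on all except $T_{k'}$ in the second.

For $s\in\{l,u\}$ put $c_s=p\Delta^0/(2\pi_s)$ and $Z_s^n=V_s/(\pi_s\sqrt n)$. Let $Z_s\sim N(0,\sigma^2/\pi_s)$ be independent of each other and of the limit processes above.

\begin{theorem}\label{main}
Suppose that $\alpha_n/n\to c\in[0,\infty]$, and that U holds if $c>0$. Let $r_n=n^{1/3}\alpha_n^{2/3}$ if $c=0$, and $r_n=n$ otherwise. Then $r_n(\hat\theta^n-\tilde\theta^n)=o_P(1)$,
\begin{equation}\label{joint}
\bigl(r_n(\hat\theta^n-\theta^n),Z_l^n,Z_u^n\bigr)\to_d(H_c,Z_l,Z_u),
\end{equation}
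and, for $s\in\{l,u\}$,
\begin{equation}\label{expansion}
\hat\beta_s^n-\beta_s^n=c_s(\hat\theta^n-\theta^n)+n^{-1/2}Z_s^n+o_P(r_n^{-1}+n^{-1/2}).
\end{equation}
Consequently:
\begin{itemize}
\item[i.] If $\alpha_n/n^{1/4}\to\infty$, in particular if $\alpha_n=n$ or $n=o(\alpha_n)$, then
\[
\bigl(r_n(\hat\theta^n-\theta^n),\sqrt n(\hat\beta_l^n-\beta_l^n),\sqrt n(\hat\beta_u^n-\beta_u^n)\bigr)\to_d(H_c,Z_l,Z_u).
\]
\item[ii.] If $\alpha_n/n^{1/4}\to\tau\in[0,\infty)$, then
\[
r_n(\hat\psi^n-\psi^n)\to_d(1,c_l,c_u)H_0+\tau^{2/3}(0,Z_l,Z_u).
\]
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Step 1: the change-point when $c>0$.} For fixed $j$ we have $t_j\to T_j\ne0$, and hence $d_j\to f(\xi^0+cT_j)-m^0$, in probability. Thus for each $k$, both $S_n(k)$ and $S_n(k)-k\delta_n$ converge in probability to $S^c(k)$. A strict minimum over a finite set survives small perturbations, so for every $M$,
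\[
P(\hat k\ne k^c)\le P(|\hat k|>M)+P(|k^c|>M)+o(1),
\]
and likewise for $\tilde k$. Here $k_n$ is bounded, so Theorem \ref{rate} gives $P(\hat k=\tilde k=k^c)\to1$. It follows that $P(\hat\theta^n=\tilde\theta^n)\to1$, that $n(\hat\theta^n-\theta^n)\to H_c$ in probability, and that $S_n(\hat k)=O_P(1)$.

\smallskip
\emph{Step 2: the change-point when $c=0$.} Now $k_n\to\infty$, $\alpha_n/n=k_n^{-3/2}$ and $r_n=n/k_n$. Fix $M$. By Lemma \ref{design}(a), and then Assumption A and the mean value theorem,
\begin{equation}\label{linear}
t_j=j/p+o_P(k_n),\qquad d_j=k_n^{-3/2}\{f'(\xi^0)j/p+o_P(k_n)\},
\end{equation}
uniformly in $|j|\le Mk_n$. Summing, we get, uniformly in $|k|\le Mk_n$,
\[
k_n^{-1/2}\sum_{j=1}^kd_j=b_0\{k/(pk_n)\}^2+o_P(1).
\]
The tilt is negligible on this range, since Theorem \ref{rate} gives
\[
k_n^{1/2}\delta_n=O_P\{(k_n/n)^{1/2}+\alpha_n^{-1}\}=o_P(1).
\]
Interpolate the walk and the tilted walk linearly, and extend them as constants beyond their endpoints. Let $G_n(h)=k_n^{-1/2}S_n(pk_nh)$, and define $\hat G_n$ in the same way from the tilted walk. By Donsker's theorem, $(G_n,\hat G_n)\to_d(G,G)$ for the topology of locally uniform convergence on $C(\R)$.

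The minimizers $\tilde k/(pk_n)$ and $\hat k/(pk_n)$ are tight, and the set $\{(w,h):h\text{ minimizes }w\}$ is closed in $C(\R)\times\R$. Hence in any joint subsequential limit of the processes and their minimizers, both minimizers equal $H_0$. So they converge jointly to $(H_0,H_0)$. By \eqref{linear}, so do $r_n(\tilde\theta^n-\theta^n)$ and $r_n(\hat\theta^n-\theta^n)$. Tightness also gives $S_n(\hat k)=O_P(k_n^{1/2})$.

\smallskip
\emph{Step 3: the levels.} In both cases $S_n(\hat k)=o_P(\sqrt n)$ and $\hat k=pn(\hat\theta^n-\theta^n)+o_P(k_n+\sqrt n)$. Substituting in \eqref{levels} gives \eqref{expansion}.

\smallskip
\emph{Step 4: independence.} Choose integers $L_n=o(n)$ with $L_n/k_n\to\infty$, and put
\[
V_l'=\sum_{-n\pi_l<j<-L_n}\epsilon_j,\qquad V_u'=\sum_{L_n<j<n\pi_u}\epsilon_j .
\]
We claim that $V_s-V_s'=o_P(\sqrt n)$. By symmetry take $s=l$, and write
\[
V_l=\sum_{-N<j\le0}\epsilon_j+\sum_{i=1}^n\{f_n(X_i)-\beta_l^n\}1(X_i\le\theta^n).
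\]
The first sum differs from $V_l'$ by a variable with mean square at most $\sigma^2(L_n+E|N-n\pi_l|+2)=o(n)$. The second has centered i.i.d.\ terms whose variance tends to $0$ by bounded convergence. This proves the claim.

With probability tending to one, $\tilde\theta^n$ is unchanged if $S_n$ is minimized only over $|k|\le L_n$. This restricted version depends only on the design and on $(\epsilon_j)_{|j|\le L_n}$, so it, $V_l'$ and $V_u'$ are independent. The central limit theorem for $V_l'$ and $V_u'$ now gives \eqref{joint}. Statements i and ii follow, because $r_n/\sqrt n$ equals $(\alpha_n/n^{1/4})^{2/3}$ when $c=0$ and tends to infinity when $c>0$.
\end{proof}

SBK's Theorem 3.4 also records the convergence of the local criterion. We did not need it, but it follows from the same construction. Let $Q_n(h)$ be the change in the residual sum of squares when $\psi^n$ is replaced by $\psi^n+(h_1/n,h_2/\sqrt n,h_3/\sqrt n)$. For a compact rectangle $K\subset\R^3$ with first side $I$, use the Skorohod metric
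\[
d_K(w,w')=\inf_\lambda\Bigl\{\sup_{h\in K}|w(h)-w'(\lambda(h_1),h_2,h_3)|+\sup_{v\ne v'}\Bigl|\log\frac{\lambda(v)-\lambda(v')}{v-v'}\Bigr|\Bigr\},
\]
where $\lambda$ ranges over the increasing bijections of $I$.

\begin{prop}\label{process}
If $\alpha_n/n\to c\in(0,\infty]$, then for every $K$ the process $Q_n$ converges weakly, with respect to $d_K$, to
\[
Q(h)=2\Delta^0\Lambda_c(h_1)+\pi_l(h_2^2-2h_2Z_l)+\pi_u(h_3^2-2h_3Z_u).
\]
\end{prop}

\section{Transitions between the Limit Distributions}
Because Theorem \ref{main} allows arbitrary sequences $\alpha_n$ within each regime, it also yields the transitions in SBK's Theorems 4.2 and 4.3.

\begin{theorem}
Suppose that U holds for all $0<c<\infty$. Then $c^{2/3}H_c\to_dH_0$ as $c\to0$. If U also holds for $c=\infty$, then $H_c\to_dH_\infty$ as $c\to\infty$.
\end{theorem}
\begin{proof}
Let $\gamma_i\downarrow0$. By Theorem \ref{main} with $c=\gamma_i$, we can choose $n_1<n_2<\cdots$ with $\gamma_in_i\ge i$ such that, when $\alpha_{n_i}=\gamma_in_i$, the laws of $\gamma_i^{2/3}n_i(\hat\theta^{n_i}-\theta^{n_i})$ and $\gamma_i^{2/3}H_{\gamma_i}$ are within L\'evy distance $1/i$. Along $(n_i)$ these models are in the regime $c=0$, with $r_{n_i}=\gamma_i^{2/3}n_i$. So both laws converge to that of $H_0$. For $\gamma_i\uparrow\infty$, omit the factors $\gamma_i^{2/3}$ and use the regime $c=\infty$.
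\end{proof}

\section{Discussion}
We close by explaining where, and why, Theorem \ref{main} departs from the statements in SBK. Throughout this section $\sigma>0$.

\runin{The slow regime} SBK's Theorem 3.3 scales the change-point by $r_n$ and the levels by $n^{1/3}\alpha_n^{1/6}$. It asserts the limit $(1,c_l,c_u)\arg\max_h\{aW(h)-bh^2\}$, with
\[
b=b_0-\tfrac18\Delta^0p^2(\pi_l^{-1}+\pi_u^{-1}).
\]
By \eqref{degenerate} and \eqref{joint}, the limit under that scaling is in fact $(H_0,0,0)$. The need for a correction can be seen without our proof. For logistic $f$, uniform $X$ and $\theta^0=1/2$, one gets $b=-3/8$, so the asserted maximizer does not exist.

The formula for $b$ is that of \citet[Theorem 2.1]{BM07} for a fixed curve. When it is applied to $f_n$, the first term gains a factor $\alpha_n$ and the second does not, so only $b_0$ survives. This is the constant stated by \citet{BY02}, which Banerjee and McKeague corrected for fixed curves. The perfect correlation among the three estimates described by SBK does hold when $\alpha_n=o(n^{1/4})$, with the common rate $r_n$. It gives way to independence when $\alpha_n$ passes $n^{1/4}$.

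\runin{The fast regime and ties} SBK's Theorem 3.5 displays the limit as $2\Delta^0H_\infty$. The factor $2\Delta^0$ multiplies the criterion in Proposition \ref{process} and does not affect its minimizer.

Continuity of $\epsilon$ is assumed for the canonical model in SBK's introduction, but it is not among their formal assumptions. Condition U is exactly what is needed for the limit $H_\infty$ to hold throughout the fast regime. To see this, assume their C3 and take $\alpha_n=n^2$. A monotone integrable tail is $O(1/|t|)$, so $f_n-f_0=O(1/n)$ uniformly outside $[\theta^0-1/n,\theta^0+1/n]$. Hence $m^n-m^0=O(1/n)$ by \eqref{normal}, and $S_n(k)=S^\infty(k)+O_P(1/n)$ for fixed $k$. Theorem \ref{rate} does not use U, so $\hat k=O_P(1)$, and \eqref{levels} gives
\[
S_n(k)-k\delta_n=S^\infty(k)-\frac{k}{2\sqrt n}(Z_l^n+Z_u^n)+o_P(n^{-1/2}).
\]
With probability tending to one, $\hat k$ is therefore the largest minimizer $k^+$ of $S^\infty$ if $Z_l^n+Z_u^n>0$, and the smallest one otherwise. As in Step 4, this sign is asymptotically a fair coin independent of $(H_\infty,T_{k^+})$. So the limit law of $n(\hat\theta^n-\theta^n)$ is the equal mixture of the laws of $H_\infty$ and $T_{k^+}$. Since $T_{k^+}\ge H_\infty$, this is the law of $H_\infty$ only if U holds. It fails, for example, when $\epsilon=\pm\Delta^0/2$ with equal probabilities.

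\appendix
\section{Remaining Proofs}

\begin{proof}[Proof of Theorems \ref{pop} and \ref{cons}]
Let $\mu$ be either the law of $(X,Y)$ at stage $n$ or the empirical measure. In the second case, limits are in probability. Let $\|\cdot\|$ be the norm of $L^2(\mu)$, and $\Pi_\theta$ the orthogonal projection onto the stumps that split at $\theta$. We first check that
\[
\eta:=\sup_\theta\|\Pi_\theta(Y-f_0)\|\le\|f_n-f_0\|+\sup_\theta\|\Pi_\theta\epsilon\|\to0 .
\]
The first term tends to $0$ because $E(f_n(X)-f_0(X))^2\to0$ by bounded convergence. The second is zero in the population case. In the sample case, let $e_1,\dots,e_n$ be the errors in the order of the $X_i$; they are i.i.d. If $k$ observations lie in the lower cell, then, with $0/0=0$,
\[
\|\Pi_\theta\epsilon\|^2=\frac{(e_1+\dots+e_k)^2}{nk}+\frac{(e_{k+1}+\dots+e_n)^2}{n(n-k)} .
\]
The maximum of the first fraction over $k\le L$ tends to $0$ for fixed $L$. Its maximum over $k>L$ is at most $\max_{k>L}\{(e_1+\dots+e_k)/k\}^2$, which is small for large $L$ by the strong law. The second fraction is symmetric.

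Let $\psi=(\theta,\beta_l,\beta_u)$ be the least squares fit under $\mu$. Then $g_\psi=\Pi_\theta Y$, and $\theta$ maximizes $\|\Pi_\theta Y\|$. Therefore
\[
\|\Pi_\theta f_0\|\ge\|\Pi_\theta Y\|-\eta\ge\|\Pi_{\theta^0}Y\|-\eta\ge\|f_0\|-2\eta .
\]
By Pythagoras' theorem, $\|f_0-\Pi_\theta f_0\|^2\le4\eta\|f_0\|$. Since $\|g_\psi-\Pi_\theta f_0\|\le\eta$, we get $\|g_\psi-f_0\|\to0$. If $\theta\ge\theta^0$, the square of this norm is
\[
\mu(X\le\theta^0)(\beta_l-\beta_l^0)^2+\mu(\theta^0<X\le\theta)(\beta_l-\beta_u^0)^2+\mu(X>\theta)(\beta_u-\beta_u^0)^2 .
\]
The three terms force, in turn, $\beta_l\to\beta_l^0$, then $\theta\to\theta^0$ (by Assumption B), and then $\beta_u\to\beta_u^0$. The case $\theta<\theta^0$ is symmetric. This proves both consistency statements.

The first two equations in \eqref{normal} say that $g_{\psi^n}=\Pi_{\theta^n}Y$. For large $n$ we have $\Delta^n>0$, so by \eqref{mid} the point $\theta^n$ minimizes $E[\{f_n(X)-m^n\}1(X\le\theta)]$. Near $\theta^0$ this function has derivative $\{f_n(\theta)-m^n\}p_X(\theta)$, whence $f(\xi^n)=m^n$. Finally $m^n\to f(\xi^0)$, and $f$ is monotone and strictly increasing near $\xi^0$, so $\xi^n\to\xi^0$.
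\end{proof}

\begin{proof}[Proof of Lemma \ref{design}]
If $\Gamma_1<\Gamma_2<\cdots$ are the arrival times of a homogeneous Poisson process, then $(\Gamma_j/\Gamma_{q+1})_{j\le q}$ has the law of the order statistics of $q$ independent uniform variables on $[0,1]$ \citep{P65}. Given $N$, the values $F(X_i)$ on the two sides of $F(\theta^n)$ form independent uniform samples. So we may take $N$ binomial with parameters $(n,F(\theta^n))$, with $N$, $(T_j)$ and $(\epsilon_j)$ independent, and define the $x_j$ through the quantile function by
\[
F(x_j)-F(\theta^n)=
\begin{cases}
\{1-F(\theta^n)\}\,T_j/T_{n-N+1},&1\le j\le n-N,\\
F(\theta^n)\,T_j/|T_{-N}|,&1-N\le j\le0 .
\end{cases}
\]
Since $N/n\to\pi_l$ in probability and $T_j/j\to1/p$, we have, uniformly in $j$,
\begin{equation}\label{coupling}
n\{F(x_j)-F(\theta^n)\}=(p+o_P(1))\,T_j .
\end{equation}
For $|j|\le L_n=o(n)$ this forces $x_j\to\theta^0$ uniformly, in probability. The mean value theorem then gives (a).

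By Assumptions A and B, Theorem \ref{pop} and monotonicity, there is a constant $C$ such that, for large $n$ and all $x$ and $v$,
\[
|F(x)-F(\theta^n)|\le C|x-\theta^n|,\qquad \min(1,|v|)\le C|f(\xi^n+v)-f(\xi^n)| .
\]
As $\sup_j|j/T_j|<\infty$ almost surely, the first inequality and \eqref{coupling} give $|j|\le O_P(1)|t_j|$ uniformly in $j$. The second, with $v=\alpha_nt_j/n$, then gives (b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{process}]
Let $k(h_1)$ be the last index $j$ with $t_j\le h_1$. It is $O_P(1)$ uniformly on $I$. Use \eqref{mid} to move the split, and then expand the squares in the levels. Uniformly on $K$, this gives
\[
Q_n(h)=2\Delta^nS_n(k(h_1))+\pi_l(h_2^2-2h_2Z_l^n)+\pi_u(h_3^2-2h_3Z_u^n)+o_P(1).
\]
(SBK's auxiliary process $\tilde Q_n$ has the same expansion once the signs of its level terms are reversed, as they must be to match their limit.)

Almost surely no $T_j$ is an endpoint of $I$. So with probability tending to one there is a piecewise linear increasing bijection $\lambda$ of $I$ that sends each $T_j\in I$ to $t_j$, and its slopes tend to $1$ in probability. As in Step 1, $S_n(k)\to S^c(k)$ in probability for each $k$. Hence $S_n(k(\lambda(h_1)))\to\Lambda_c(h_1)$ uniformly on $I$, in probability. With probability tending to one, the restriction of $\Lambda_c$ to $I$ involves only $(T_j)$ and $(\epsilon_j)_{|j|\le L_n}$. The argument of Step 4 therefore gives its joint convergence with $(Z_l^n,Z_u^n)$, with independent limits.
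\end{proof}

\end{document}
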